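\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\A}{{\cal A}}
\newcommand{\core}{{\rm core}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\title{The exact bipartition number of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\tau(G)$ be the least number of complete bipartite graphs that partition the edges of an $n$-vertex graph $G$. Stars show that $\tau(G)\le n-\alpha(G)$, where $\alpha(G)$ is the independence number. We prove that equality holds asymptotically almost surely in $G(n,p)$ whenever $np\to\infty$ and $p\le p_0-\epsilon$, where $p_0\approx0.312$. This range is best possible at both ends, and the result settles a conjecture of Chung and Peng in exact form. We also show that for constant $p\le1/2$ a smallest partition without stars has $(1/4+o(1))\,n\log_{1/(1-p)}n$ members.
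\end{abstract}

\section{Introduction}
A {\it biclique} is a complete bipartite graph with at least one edge. The {\it bipartition number} $\tau(G)$ is the least number of bicliques into which the edges of $G$ can be partitioned. Its study began with the theorem of Graham and Pollak \cite{gp} that $\tau(K_n)=n-1$.

Write $\alpha(G)$ for the independence number of an $n$-vertex graph $G$. Using one star for each vertex outside a maximum independent set gives
\begin{equation}\label{star}
\tau(G)\le n-\alpha(G).
\end{equation}
Erd\H{o}s conjectured that \eqref{star} is an equality for almost all graphs (see \cite{krw}). For sparse random graphs, with $p=o(1)$ and $np\to\infty$, Chung and Peng \cite[Conjecture 2]{cp} conjectured the asymptotic version $\tau(G)=n-(2+o(1))p^{-1}\log np$. We prove that in this range the exact identity holds. Here and below, a.a.s.\ stands for asymptotically almost surely.

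\begin{theorem}\label{t:sparse}
If $p=o(1)$ and $np\to\infty$, then a.a.s.\ $G\in G(n,p)$ satisfies
\[
\tau(G)=n-\alpha(G)=n-\frac2p\Big(\log np-\log\log np+\log\frac e2+o(1)\Big).
\]
\end{theorem}

The second equality is Frieze's formula for $\alpha(G)$ \cite{frieze}. The first is contained in our main theorem. Let $p_0\approx0.312$ be the real root of $4p^3-7p^2+5p-1$.

\begin{theorem}\label{t:main}
Let $\epsilon>0$ be fixed. If $np\to\infty$ and $p\le p_0-\epsilon$, then a.a.s.\ $G\in G(n,p)$ satisfies
\[
\tau(G)=n-\alpha(G).
\]
\end{theorem}

Chung and Peng \cite{cp} proved that $n-\tau(G)\le(\log n)^{3+\epsilon}$ a.a.s.\ for constant $p\le1/2$. Alon \cite{alon} disproved the conjecture of Erd\H{o}s, which concerns $p=1/2$, and Alon, Bohman and Huang \cite{abh} showed that there $n-\tau(G)$ exceeds $\alpha(G)$ by a constant factor. Bohman and Hofstad \cite{bh} discovered the critical value $p_0$. They proved equality in \eqref{star} for constant $p<p_0$ and for $p=n^{-\gamma}$ with fixed $0<\gamma<1/3$. For sparser graphs the best general estimate was Alon's bound $n-\tau(G)=\Theta(p^{-1}\log np)$. He also determined $\tau(G)$ in terms of induced unions of $4$-cycles and isolated vertices when $p=o(n^{-7/8})$ \cite{alon}.

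The range in Theorem \ref{t:main} is best possible. Equality a.a.s.\ fails for constant $p\in(p_0,1/2)$ \cite{bh}. For $p=\Theta(1/n)$ it fails with probability bounded away from zero, because some component may be a $4$-cycle \cite{alon}. For $np\to0$ the graph is a.a.s.\ a forest and equality is trivial. Thus, for $p\le p_0-\epsilon$, the identity of Erd\H{o}s holds a.a.s.\ if and only if the sequence $np$ has no finite positive limit point.

The proof in \cite{bh} locates $\alpha(G)$ to within one and then excludes better decompositions by a first moment bound. This cannot work for all $p$, since by an argument of Sah and Sawhney (see \cite{bh2}) two-point concentration of $\alpha(G)$ fails in general below $n^{-2/3}$. We compare $n-\tau(G)$ with $\alpha(G)$ without locating either precisely. If \eqref{star} is strict, then $G$ arises from another graph by inserting $r$ bicliques into a maximum independent set, in such a way that the independence number drops by more than $r$. The inserted edges must then damage every nearly maximum independent set. This is unlikely, because of a fact that may be of separate interest: a sparse random graph a.a.s.\ has an independent set of size at least $\alpha(G)-1$ that is almost disjoint from any given maximum one (Theorem \ref{t:far}).

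We also determine the {\it strong bipartition number} $\tau'(G)$, which is defined like $\tau(G)$ but with stars forbidden, and is $\infty$ if no such partition exists. The main step in \cite{cp} is the bound $\tau'(G)\ge1.0001n$ for constant $p\le1/2$. Alon \cite{alon} obtained $2n$ for small $p$, and Chung and Peng asked for better lower bounds.

\begin{theorem}\label{t:strong}
For every constant $p\in(0,1/2]$, a.a.s.\ $G\in G(n,p)$ satisfies
\[
\tau'(G)=\Big(\frac14+o(1)\Big)\,n\log_{1/(1-p)}n .
\]
\end{theorem}

Section \ref{s:pre} collects notation and quoted results. In Section \ref{s:sub} we describe the graphs for which \eqref{star} is strict and deal with $p\ge(\log n)^{-30}$. Sections \ref{s:over} and \ref{s:far} study large independent sets for smaller $p$. Theorem \ref{t:main} is proved in Section \ref{s:main} and Theorem \ref{t:strong} in Section \ref{s:strong}. Section \ref{s:prob} lists some open questions.

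\section{Preliminaries}\label{s:pre}
For a graph $G=(V,E)$, we write $e(G)$ for the number of edges, $N(v)$ for the neighborhood of $v$, and $G[U]$ for the subgraph induced by $U$. The biclique with classes $A$ and $B$ is $K_{A,B}$. It is {\it nontrivial} if $|A|,|B|\ge2$. Logarithms are natural unless a base is shown, and $n$ is always sufficiently large. Put
\[
q=1-p,\qquad \rho=p/q,\qquad \lambda=-\log q,\qquad d=np,\qquad L=\log d .
\]
A given graph $G$ has probability $q^{\binom n2}\rho^{e(G)}$ in $G(n,p)$.

We quote four results. The first is Talagrand's inequality \cite[Theorem 7.7.1]{as} applied to the independence number. Under vertex exposure $\alpha$ is $1$-Lipschitz, and the event $\alpha\ge k$ is certified by $k$ coordinates.

\begin{theorem}\label{t:tal}
For $G\in G(n,p)$, a positive integer $k$ and $t>0$,
\[
\Pr(\alpha(G)\le k-t)\,\Pr(\alpha(G)\ge k)\le e^{-t^2/(4k)}.
\]
\end{theorem}

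The next statement combines Harris's inequality \cite{harris} with Janson's inequality, in the form due to Riordan and Warnke \cite{rw}.

\begin{theorem}\label{t:jan}
Let $Q_1,\ldots,Q_m$ be increasing events determined by finitely many independent $\{0,1\}$-valued random variables, and let $X$ count the events that occur. Let $\Delta$ be the sum of $\Pr(Q_i\cap Q_j)$ over the ordered pairs $i\ne j$ for which $Q_i$ and $Q_j$ are dependent. Then
\[
\Pr(X=0)\ge\prod_i(1-\Pr(Q_i)),\qquad
\Pr\Big(X\le\frac{\E X}2\Big)\le\exp\Big(-\frac{(\E X)^2}{8(\E X+\Delta)}\Big).
\]
\end{theorem}

\begin{theorem}[Hajnal \cite{hajnal}]\label{t:haj}
If $I_1,\ldots,I_j$ are maximum independent sets of a graph $F$, then $|I_1\cap\cdots\cap I_j|+|I_1\cup\cdots\cup I_j|\ge2\alpha(F)$.
\end{theorem}

\begin{theorem}[Kotzig \cite{kotzig}]\label{t:kot}
The edges of a connected graph with an even number of edges can be partitioned into paths with two edges.
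\end{theorem}

Let $\mu_k=\binom nkq^{\binom k2}$ be the expected number of independent $k$-sets in $G(n,p)$. The expected number of ordered pairs of independent $k$-sets with exactly $i$ common vertices is at most
\begin{equation}\label{pairs}
\binom ni\binom{n-i}{k-i}^2q^{2\binom k2-\binom i2}=\mu_k^2\binom ki^2\mu_i^{-1}.
\end{equation}
Define $x>0$ and $\Lambda$ by
\[
\Lambda=\lambda x/2=\log(en/x).
\]
Then $\Lambda e^\Lambda=e\lambda n/2$. If $d\to\infty$ and $p\le1/3$, it follows that
\begin{equation}\label{xfacts}
\Lambda=(1+o(1))L,\qquad n/x=d^{1+o(1)},\qquad q^x=d^{-2+o(1)} .
\end{equation}

\section{Subsets decomposed into nontrivial bicliques}\label{s:sub}
Part (a) of the first lemma is the reduction used in \cite{cp,alon,bh}. Part (b) comes from a particular way of breaking ties, and it is what allows us to treat sparse graphs.

\begin{lemma}\label{l:str}
Suppose $\tau(G)<n-\alpha(G)$. Then there are a set $U\subseteq V$ and a partition of $E(G[U])$ into $r\ge1$ nontrivial bicliques $H_1,\ldots,H_r$ with the following properties.
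\begin{description}
\item[(a)] $\alpha(G)\le|U|-r-1$.
\item[(b)] Let $F$ be obtained from $G$ by deleting the edges of $G[U]$. Then $\alpha(F)=|U|$, and every maximum independent set of $F$ contains all vertices of $H_1,\ldots,H_r$.
\end{description}
\end{lemma}

\begin{proof}
Using stars centered outside $U$, we have $\tau(G)\le n-|U|+\tau(G[U])$ for every $U$, with equality for $U=V$. So the maximum of $|U|-\tau(G[U])$ is $n-\tau(G)$. Among the sets attaining it, choose $U$ with $e(G[U])$ least. Let $H_1,\ldots,H_r$ be an optimal partition of $E(G[U])$. Then $|U|-r>\alpha(G)$, which gives (a) and $r\ge1$. If some $H_i$ were a star, removing its center from $U$ would give a maximizer with fewer edges. Hence each $H_i$ is nontrivial.

The set $U$ is independent in $F$. If $I$ is any independent set of $F$, then $G[I]$ consists of $G[I\cap U]$ and isolated vertices, so $\tau(G[I])\le r$. The maximality of $|U|-r$ gives $|I|\le|U|$. If $|I|=|U|$, then $I$ is also a maximizer, and the choice of $U$ forces $E(G[I])=E(G[U])$.
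\end{proof}

Give each biclique $H$ the {\it weight} $\rho^{e(H)}$. The nontrivial bicliques whose vertices lie in a given $m$-set have total weight at most
\[
W(m)=\sum_{2\le a\le b}\binom ma\binom mb\rho^{ab}.
\]

\begin{lemma}\label{l:W}
Let $p\le1/3$ and $m\ge2$.
\begin{description}
\item[(a)] $W(m)\le e^{C\log^2m}(1+\rho^2)^m$ for an absolute constant $C>0$.
\item[(b)] If $z\ge1$ and $zm\rho^2\le1$, then
\[
W(m)\le\sum_{2\le a\le b}ab\,z^a\binom ma\binom mb\rho^{ab}\le3z^2(m\rho)^4 .
\]
\end{description}
\end{lemma}

\begin{proof}
(a) For each $a\le4\log_2m$, the sum over $b$ is at most $m^a(1+\rho^2)^m$. Since $\rho\le1/2$, each term with $a>4\log_2m$ is at most $m^{2b}2^{-ab}\le m^{-2}$, so these terms sum to at most $1$.

(b) We have $ab\ge2(a+b)-4$ and $a\le a+b-2$. Hence the $(a,b)$ term is at most
\[
z^2(m\rho)^4\,\frac{(zm\rho^2)^{a+b-4}}{(a-1)!\,(b-1)!}.
\]
It remains to note that $(e-1)^2<3$.
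\end{proof}

In $G(n,p)$, consider the $m$-sets $U$ for which $E(G[U])$ has a partition into $r$ nontrivial bicliques for some $1\le r\le t$. Their expected number is at most
\begin{equation}\label{first}
\mu_m\sum_{r=1}^tW(m)^r\le t\mu_m\Big(e^{C\log^2m}(1+\rho^2)^m\Big)^t .
\end{equation}
This is enough for large $p$. The next proof follows Bohman and Hofstad \cite{bh}. We include it because their statement does not cover slowly decreasing $p$.

\begin{lemma}\label{l:dense}
If $(\log n)^{-30}\le p\le p_0-\epsilon$, then a.a.s.\ $\tau(G)=n-\alpha(G)$.
\end{lemma}

\begin{proof}
Since $(p^2+q^2)^2-q^3=p(4p^3-7p^2+5p-1)$, the continuous function $\lambda^{-1}\log(1+\rho^2)$ of $p$ is less than $1/2$ on $(0,p_0)$. It tends to $0$ as $p\to0$. So there is $\eta\in(0,1/2)$, depending only on $\epsilon$, such that $1+\rho^2\le q^{\eta-1/2}$.

Here $x=O(\log^{31}n)$ and $q^x=n^{-2+o(1)}$. Uniformly for $i\le2x$, we have
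\[
\frac{\mu_{i+1}}{\mu_i}=\frac{n-i}{i+1}\,q^i=n^{1-2i/x+o(1)},\qquad \mu_i=n^{i(1-i/x+o(1))}.
\]
Let $k$ be the least positive integer with $\mu_{k+1}<n^\eta$. Then $k=(1+o(1))x$ and $\mu_k\ge n^\eta$. Moreover, $\mu_i\ge n^{i/5}$ for $i\le3k/4$, and $\mu_i\ge\mu_kn^{(k-i)/3}$ for $3k/4<i\le k$. By \eqref{pairs} and Chebyshev's inequality,
\[
\Pr(\alpha(G)<k)\le\sum_{i=2}^k\binom ki^2\mu_i^{-1}
\le\sum_{i\ge2}\Big(\frac{k^2}{n^{1/5}}\Big)^i+n^{-\eta}\sum_{j\ge0}\Big(\frac{k^2}{n^{1/3}}\Big)^j=o(1).
\]

If $\alpha(G)\ge k$ and \eqref{star} is strict, then Lemma \ref{l:str} gives a set of some size $m=k+1+t$ with $1\le r\le t$. From $\mu_{i+1}\le nq^i\mu_i$ we get $\mu_m\le n^\eta(nq^{(k+m)/2})^t$. Also $nq^{k/2}=n^{o(1)}$, and $\log^2m=o(\lambda m)$ uniformly for $m\ge k$. Hence \eqref{first} is at most
\[
tn^\eta\Big(nq^{k/2}q^{(\eta-o(1))m}\Big)^t\le tn^\eta n^{-(2\eta-o(1))t}.
\]
The sum over $t\ge1$ is $o(1)$.
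\end{proof}

\section{Bounding overlaps of independent sets}\label{s:over}
In this section and the next we assume
\begin{equation}\label{range}
d\to\infty,\qquad p\le(\log n)^{-30}.
\end{equation}
Then $L\le\log n$ and $x=(2+o(1))L/p\ge\log^{30}n$. Put
\[
\xi=L^{-12},\qquad\zeta=L^{-11},\qquad\theta=L^{-10},\qquad\ell=\lceil(1-3\zeta)x\rceil .
\]

\begin{lemma}\label{l:mu}
Uniformly over integers $i=sx$ with $\xi\le s\le2$ and $|1-s|\ge\xi$,
\begin{equation}\label{mu}
\log\mu_i=(1+o(1))\,s(1-s)xL .
\end{equation}
If in addition $k$ is an integer with $i\le k\le x$, then
\begin{equation}\label{ratio}
\binom ki^2\mu_i^{-1}\le e^{-s(1-s)xL/2}.
\end{equation}
\end{lemma}

\begin{proof}
Stirling's formula and the definition of $x$ give
\[
\frac{\log\mu_i}i=(1-s)\Lambda-\log s+O\Big(\frac xn+p+\frac{\log i}i\Big).
\]
The error term is $o(\xi L)$, because $x/n=O(L/d)$, $p\le L^{-30}$ and $i\ge\log^{18}n$. Also $|\log s|=O(|1-s|\log L)$. This proves \eqref{mu}. For \eqref{ratio}, combine \eqref{mu} with
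\[
\binom ki\le s^{-i}(1-s)^{-(x-i)}=e^{O(s(1-s)x\log L)}.
\]
\end{proof}

We need a slightly more accurate lower bound on $\alpha(G)$ than the one in \cite{frieze}. We obtain it by Frieze's method of combining a second moment bound with concentration.

\begin{lemma}\label{l:alpha}
A.a.s.\ $\alpha(G)\ge\ell+1$.
\end{lemma}

\begin{proof}
Let $k=\lceil(1-\zeta)x\rceil$, and let $X$ count the independent $k$-sets. Pairs with fewer than $\xi x$ common vertices contribute at most $q^{-(\xi x)^2/2}=e^{\xi^2x\Lambda}$ to $\E(X^2)/\mu_k^2$. By \eqref{pairs} and \eqref{ratio}, each other intersection size contributes at most $1$. Hence
\[
\Pr(\alpha(G)\ge k)\ge\frac{\mu_k^2}{\E(X^2)}\ge\frac1{e^{\xi^2x\Lambda}+x}\ge\exp(-2xL^{-23}).
\]
Theorem \ref{t:tal} now gives
\[
\Pr(\alpha(G)\le k-\zeta x)\le\exp(2xL^{-23}-xL^{-22}/4)=o(1),
\]
and $k-\zeta x\ge\ell+1$.
\end{proof}

Call an independent set {\it large} if it has at least $\ell$ vertices. Call a graph $F$ {\it typical} if it has the following three properties.
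\begin{description}
\item[(T1)] $\alpha(F)\le(1+\zeta)x$.
\item[(T2)] Any two large independent sets have either at most $2\theta x$ or at least $0.98x$ common vertices.
\item[(T3)] If $I$ is a large independent set and $S\subseteq I$ has at least $0.8x$ vertices, then fewer than $0.05x$ vertices outside $I$ have no neighbor in $S$.
\end{description}
The numbers $x,\ell,\zeta,\theta$ are always those defined by $n$ and $p$, even when $F$ has fewer than $n$ vertices. With this convention, every induced subgraph of a typical graph is typical. Property (T2) is a quantitative form of the overlap gap of Gamarnik and Sudan \cite{gs}; see also Coja-Oghlan and Efthymiou \cite{ce}.

\begin{lemma}\label{l:typ}
The probability that $G\in G(n,p)$ is not typical is at most $e^{-\log^{19}n}$.
\end{lemma}

\begin{proof}
By \eqref{mu} with $i=\lceil(1+\zeta)x\rceil$, property (T1) fails with probability at most $e^{-\zeta xL/2}$. The same formula gives $\mu_\ell\le e^{4\zeta xL}$.

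Suppose (T1) holds and two sets violate (T2). Shrinking them to $\ell$-sets removes at most $8\zeta x\le\theta x$ vertices in all. We obtain two independent $\ell$-sets whose intersection has size in $[\theta x,0.98x]$. By \eqref{pairs} and \eqref{ratio}, the expected number of such pairs is at most
\[
x\,e^{8\zeta xL}e^{-\theta xL/3}\le e^{-\theta xL/4}.
\]

If (T3) fails, then after shrinking $S$ and $I$ it fails with $|I|=\ell$. Put $t=\lceil0.05x\rceil$. By \eqref{xfacts}, this has probability at most
\[
\mu_\ell\,2^\ell\binom ntq^{0.8xt}\le d^{o(x)}d^{(1-1.6+o(1))t}\le e^{-xL/50}.
\]
The lemma follows since $\zeta xL\ge\log^{20}n$.
\end{proof}

\section{A theorem on nearly maximum independent sets}\label{s:far}
The estimates so far determine $\alpha(G)$ only to within $4\zeta x$. Nevertheless, they imply the following statement about sets within one vertex of the maximum.

\begin{theorem}\label{t:far}
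Assume \eqref{range}. A.a.s., for every maximum independent set $I$ of $G\in G(n,p)$ there is an independent set $J$ with $|J|\ge\alpha(G)-1$ and $|I\cap J|\le3\alpha(G)/\log^{10}(np)$.
\end{theorem}

We prove three lemmas, which also give the quantitative version needed in Section \ref{s:main}. Let $\core(F)$ be the intersection of all maximum independent sets of $F$. For an integer $g\ge0$, call $F$ {\it $g$-rigid} if
\begin{itemize}
\item $F$ is typical and $\alpha(F)-g\ge\ell$, and
\item any two independent sets of size at least $\alpha(F)-g$ have at least $0.98x$ common vertices.
\end{itemize}
A $g$-rigid graph is also $0$-rigid. The words rigid and core are borrowed from DeMarco and Kahn \cite{dk}, who use related notions for maximum cuts.

\begin{lemma}\label{l:core}
If $F$ is $0$-rigid, then $|\core(F)|\ge0.9x$.
\end{lemma}

\begin{proof}
List the maximum independent sets as $I_1,I_2,\ldots$, and put $S_j=I_1\cap\cdots\cap I_j$. Then $|S_1|\ge\ell\ge0.99x$ and $|S_j\setminus S_{j+1}|\le|I_1\setminus I_{j+1}|\le0.03x$. If the lemma fails, there is therefore a $j$ with $0.87x\le|S_j|<0.9x$. By Theorem \ref{t:haj}, the union $I_1\cup\cdots\cup I_j$ has at least $\alpha(F)-|S_j|\ge0.09x$ vertices outside $I_1$. None of them has a neighbor in $S_j$. This contradicts (T3).
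\end{proof}

\begin{lemma}\label{l:rigid}
For all $g\ge0$, the probability that $G\in G(n,p)$ is $g$-rigid is at most $d^{-g/2}$.
\end{lemma}

\begin{proof}
For $m\le n$, let $P(m,g)$ be the probability that $F\in G(m,p)$ is $g$-rigid. Let $m,g\ge1$. We estimate in two ways the sum
\[
\Sigma=\sum_v\Pr\big(F\mbox{ is $g$-rigid and }v\in\core(F)\big).
\]
By Lemma \ref{l:core}, $\Sigma\ge0.9x\,P(m,g)$.

Now suppose that $F$ is $g$-rigid and $v\in\core(F)$. Then $\alpha(F-v)=\alpha(F)-1$, so $F-v$ is $(g-1)$-rigid. If $I$ is a maximum independent set of $F$, then $I\setminus\{v\}$ is a maximum independent set of $F-v$, and so it contains $\core(F-v)$. Hence $v$ has no neighbor in $\core(F-v)$. This set has at least $0.9x$ vertices by Lemma \ref{l:core}. It is determined by $F-v$, which is independent of the edges at $v$. Therefore
\[
\Sigma\le n\,q^{0.9x}P(m-1,g-1).
\]
By \eqref{xfacts}, $nq^{0.9x}/(0.9x)=d^{-0.8+o(1)}\le d^{-1/2}$. Thus $P(m,g)\le d^{-1/2}P(m-1,g-1)$. Iterating proves the lemma for $g\le n$, and $P(n,g)=0$ for $g>n$.
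\end{proof}

\begin{lemma}\label{l:J}
Suppose that $F$ is typical, $\alpha(F)-g\ge\ell$, and $F$ is not $g$-rigid. Then for every maximum independent set $I$ there is an independent set $J$ with $|J|\ge\alpha(F)-g$ and $|I\cap J|\le2\theta x$.
\end{lemma}

\begin{proof}
Otherwise, by (T2), every independent set of size at least $\alpha(F)-g$ has at least $0.98x$ vertices in $I$. Any two such sets then share at least $1.96x-|I|>2\theta x$ vertices. By (T2) again they share at least $0.98x$, so $F$ is $g$-rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:far}]
By Lemmas \ref{l:alpha}, \ref{l:typ} and \ref{l:rigid}, a.a.s.\ $G$ satisfies the hypotheses of Lemma \ref{l:J} with $g=1$. In that case $2\theta x\le3\theta\alpha(G)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}
By Lemma \ref{l:dense}, and by passing to subsequences, we may assume \eqref{range}. Put $M=p^{-1}\log^3n$. For $M\le m\le n$, the bound \eqref{first} with $t=m$ is at most
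\[
\exp\Big(m\big(O(\log^2n)-pm/2+m\rho^2\big)\Big)\le e^{-m}.
\]
So a.a.s.\ no set $U$ as in Lemma \ref{l:str} has $M$ or more vertices. Let $\cal B$ be the event that \eqref{star} is strict, $\alpha(G)\ge\ell$, and Lemma \ref{l:str} holds with $|U|<M$. In view of Lemma \ref{l:alpha}, it is enough to show that $\Pr({\cal B})=o(1)$.

For each graph $F$ on $V$, fix one maximum independent set $I(F)$. Consider a set $\{H_1,\ldots,H_r\}$ of edge-disjoint nontrivial bicliques with all vertices in $I(F)$. Call it {\it admissible} for $F$ if
\begin{equation}\label{adm}
\ell\le\alpha(F\cup H_1\cup\cdots\cup H_r)\le\alpha(F)-r-1 .
\end{equation}
If $\alpha(F)<M$, let $Z_r(F)$ be the sum of $\prod_i\rho^{e(H_i)}$ over the admissible sets with $r$ members. Otherwise put $Z_r(F)=0$. Ignoring \eqref{adm}, we have
\begin{equation}\label{crude}
Z_r(F)\le W(\alpha(F))^r/r!.
\end{equation}
By Lemma \ref{l:str}, every $G\in\cal B$ has the form $F\cup H_1\cup\cdots\cup H_r$, where $\alpha(F)<M$, $r\ge1$ and $\{H_1,\ldots,H_r\}$ is admissible for $F$. The probability of $G$ is that of $F$ multiplied by $\prod_i\rho^{e(H_i)}$. Therefore
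\begin{equation}\label{switch}
\Pr({\cal B})\le\sum_{r\ge1}\E\big(Z_r(F)\big),\qquad\mbox{where }F\in G(n,p).
\end{equation}
We split the pairs $(F,r)$ in this sum into three cases. Write $k=\alpha(F)$ and $g=\lceil r/2\rceil$. If $F$ is typical, then $k\rho\le3L$ by (T1), and so $W(k)\le243L^4$ by Lemma \ref{l:W}(b).

\medskip\noindent
{\bf Case 1:} $F$ is not typical.

For $k<M$, Lemma \ref{l:W}(b) with $z=1$ gives $W(k)=O(\log^{12}n)$. By \eqref{crude}, $\sum_rZ_r(F)\le e^{O(\log^{12}n)}$. By Lemma \ref{l:typ}, this case contributes $o(1)$ to \eqref{switch}.

\medskip\noindent
{\bf Case 2:} $F$ is $g$-rigid.

By \eqref{crude} and Lemma \ref{l:rigid}, the contribution is at most
\[
\sum_{r\ge1}\big(243L^4d^{-1/4}\big)^r=o(1).
\]

\noindent
{\bf Case 3:} $F$ is typical but not $g$-rigid.

We may assume $Z_r(F)>0$, and then $k-g\ge\ell$ by \eqref{adm}. Lemma \ref{l:J} gives an independent set $J$ of $F$ with $|J|\ge k-g$ such that $S=J\cap I(F)$ has at most $2\theta x\le3\theta k$ vertices. We fix such a $J$, depending only on $F$ and $r$.

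For a biclique $H$ with vertices in $I(F)$, let $\phi(H)$ be the size of its smaller class if both of its classes meet $S$, and let $\phi(H)=0$ otherwise. In the latter case $H$ has no edge inside $J$. Given an admissible set, remove from $J$ a smaller class of each $H_i$ with $\phi(H_i)>0$. What remains is independent in $F\cup H_1\cup\cdots\cup H_r$. So \eqref{adm} implies
\[
\sum_{i=1}^r\phi(H_i)\ge r+1-g\ge r/2 .
\]
Take $z=1/\theta=L^{10}$. It follows that
\[
Z_r(F)\le\Big(z^{-1/2}\sum_Hz^{\phi(H)}\rho^{e(H)}\Big)^r,
\]
where $H$ ranges over all nontrivial bicliques with vertices in $I(F)$. The proportion of $a$-subsets of $I(F)$ that meet $S$ is at most $3\theta a$. Since $zk\rho^2=O(L^{11}p)=o(1)$, Lemma \ref{l:W}(b) applies and gives
\begin{align*}
\sum_Hz^{\phi(H)}\rho^{e(H)}
&\le W(k)+9\theta^2\sum_{2\le a\le b}ab\,z^a\binom ka\binom kb\rho^{ab}\\
&\le243L^4+27\theta^2z^2(3L)^4=2430L^4 .
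\end{align*}
Thus $Z_r(F)\le(2430/L)^r$, and this case contributes $O(1/L)=o(1)$.

\medskip
The three cases show that $\Pr({\cal B})=o(1)$. This proves Theorem \ref{t:main}, and with it Theorem \ref{t:sparse}. \hfill$\square$

\section{Proof of Theorem \ref{t:strong}}\label{s:strong}
In this section $p\le1/2$ is a positive constant and $G\in G(n,p)$. Since $\log_{1/(1-p)}n=\lambda^{-1}\log n$, the theorem follows from Lemmas \ref{l:low} and \ref{l:up} below.

For the lower bound we follow Chung and Peng \cite{cp} in fixing the smaller classes of the bicliques and counting edges that they cannot cover. Vertices lying in many of these classes create strong dependence among such edges. The new step is to discard the classes containing them, at a threshold adapted to the family.

\begin{lemma}\label{l:low}
Let $1/\eta\ge10$ be a fixed integer. A.a.s.\ $\tau'(G)>m$, where $m=(1-4\eta)\,n\log n/(4\lambda)$.
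\end{lemma}

\begin{proof}
Suppose $E(G)$ is partitioned into at most $m$ bicliques $K_{A_i,B_i}$ with $2\le|A_i|\le|B_i|$. Merging bicliques with the same $A_i$, we may take the $A_i$ to be distinct. The expected number of copies of $K_{a,a}$ is at most $n^{2a}2^{-a^2}$, so we may assume $|A_i|\le5\log n$ for all $i$. There are $e^{O(n\log^3n)}$ possible families $\A=\{A_i\}$. It is thus enough to fix $\A$ and show that a partition with this family exists with probability at most $\exp(-n^{1+\eta})$. All estimates below are uniform in $\A$.

Let $\deg(v)$ be the number of members of $\A$ containing $v$, so that $\sum_v\deg(v)=O(n\log^2n)$. In this proof, degree always refers to this quantity. For an integer $j\ge0$, let $\A_j$ consist of the members of $\A$ all of whose vertices have degree less than $n^{j\eta}$. Let $D_j(u)$ be the family of subsets of $V$ that contain no set $A\setminus\{u\}$ with $u\in A\in\A_j$. Let $R\subseteq V$ contain each vertex independently with probability $p$, and put $f_j(u)=\Pr(R\in D_j(u))$.

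By Theorem \ref{t:jan}, $f_j(u)\ge e^{-w(u)}$, where
\[
w(u)=-\sum_{u\in A\in\A}\log\big(1-p^{|A|-1}\big).
\]
Convexity gives $-\log(1-p^{a-1})\le\lambda p^{a-2}$, and $ap^{a-2}\le2$ for $a\ge2$. Hence $\sum_uw(u)\le2\lambda m=\frac12(1-4\eta)\,n\log n$. By Markov's inequality, at least $\eta n/2$ vertices $u$ satisfy both $w(u)\le\frac12(1-3\eta)\log n$ and $\deg(u)\le\log^3n$. For each of them, let $j(u)$ be the least $j\ge0$ with
\[
f_j(u)\ge n^{-(j-1)\eta/2}.
\]
Then $1\le j(u)\le1/\eta-2$.

Each of these vertices shares a member of $\A$ with $O(\log^4n)$ others. By the pigeonhole principle and a greedy choice, we find a set $U$ of $n^{1-o(1)}$ of them, an integer $j$ and a number $f\ge n^{-(j-1)\eta/2}$ such that
\begin{itemize}
\item no member of $\A$ contains two vertices of $U$, and
\item $j(u)=j$ and $f\le f_j(u)\le2f$ for all $u\in U$.
\end{itemize}
For $u\in U$, let $\Gamma(u)$ be the union of the sets $A\setminus\{u\}$ with $u\in A\in\A_j$. It has $O(\log^4n)$ vertices and is disjoint from $U$.

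For distinct $u,v\in U$, let $Q_{uv}$ be the event that $uv$ is an edge, $N(v)\in D_j(u)$ and $N(u)\in D_j(v)$. Let $X$ count the unordered pairs for which $Q_{uv}$ occurs. The three conditions depend on disjoint sets of vertex pairs, so
\begin{equation}\label{EX}
\E X\ge pf^2\binom{|U|}2=f^2n^{2-o(1)}\ge n^{2-j\eta+\eta-o(1)}.
\end{equation}

Suppose the partition exists. If $Q_{uv}$ occurs, the biclique $K_{A_i,B_i}$ containing $uv$ has $A_i\notin\A_j$. So $A_i$ contains a vertex of degree at least $n^{j\eta}$. There are at most $n^{1-j\eta+o(1)}$ such vertices. The bicliques whose class $A_i$ contains a given vertex have disjoint classes $B_i$, so together they have at most $5n\log n$ edges. Hence $X\le n^{2-j\eta+o(1)}\le\E X/2$.

We bound the probability of this by Theorem \ref{t:jan}. The events $Q_{uv}$ are increasing if we record edges inside $U$ and non-edges elsewhere. Two distinct events can be dependent only if they have the form $Q_{uv},Q_{u'v}$ with $\Gamma(u)\cap\Gamma(u')\ne\emptyset$. For such a pair, let $0\le i<j$ be such that the least degree of a vertex in $\Gamma(u)\cap\Gamma(u')$ lies in $[n^{i\eta},n^{(i+1)\eta})$. Given $u$ and $i$, there are at most $n^{(i+1)\eta+o(1)}$ choices for $u'$.

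The event $R\in D_i(u)$ involves only vertices of $\Gamma(u)$ of degree less than $n^{i\eta}$, and none of them is in $\Gamma(u')$. It is therefore independent of the event $R\in D_j(u')$. Since $D_j(u)\subseteq D_i(u)$, the minimality of $j(u)$ gives
\[
\Pr(Q_{uv}\cap Q_{u'v})\le f_j(v)^2f_j(u')f_i(u)\le8f^3n^{-(i-1)\eta/2}.
\]
Summing over $u,v,i$ and $u'$, we get $\Delta\le f^3n^{2+(j+2)\eta/2+o(1)}$. Together with \eqref{EX} and $j\eta\le1-2\eta$, this gives
\[
\frac{(\E X)^2}{\E X+\Delta}\ge n^{2-j\eta-\eta/2-o(1)}\ge n^{1+3\eta/2-o(1)}.
\]
So $\Pr(X\le\E X/2)\le\exp(-n^{1+\eta})$, as required.
\end{proof}

\begin{lemma}\label{l:up}
For fixed $\epsilon\in(0,1)$, a.a.s.\ $\tau'(G)\le(1/4+\epsilon)\,n\log n/\lambda$.
\end{lemma}

\begin{proof}
Put $s=\lceil(1/2+\epsilon)\log n/\lambda\rceil$, so that $q^s\le n^{-1/2-\epsilon}$. Split $V$ into {\it blocks} of size $s$ or $s+1$, and mark $\lfloor s/3\rfloor$ disjoint triples in each block. Let $\A$ consist of the marked triples and all pairs lying inside a block. Then $|\A|\le ns/2+n/3$.

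A {\it cell} is the set of vertex pairs inside one block, or between two given blocks. A {\it piece} is a star $K_{A,\{v\}}$ with $A\in\A$, and a {\it claw} is a piece with three edges. Every path with two edges in one cell is a piece. Call a cell {\it good} if, after deleting any six or fewer of the edges of $G$ in it, the remaining ones contain a claw and form a connected graph (ignoring isolated vertices). Otherwise call it {\it bad}.

\medskip\noindent
{\bf Claim:} Each cell is bad with probability at most $n^{-1-\epsilon}$.

\noindent
{\it Proof of Claim:} A cell contains $\Omega(s^2)$ edge-disjoint potential claws. The probability that at most six of them lie in $G$ is $e^{-\Omega(s^2)}$. If connectivity fails, the vertices of the cell split into two parts, the smaller of size $y\ge2$, with at most six edges of $G$ in the cell joining them. The number of pairs of the cell joining the two parts is at least $y\max\{s-y,(s-1)/2\}$. This is clear for a cell inside one block. For a cell between two blocks, the number is at least $y(s-y/2)$, and $y\le s+1$. Hence connectivity fails with probability at most
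\[
n^{o(1)}\sum_{y\ge2}\Big((2s+2)\,q^{\max\{s-y,(s-1)/2\}}\Big)^y\le n^{-1-2\epsilon+o(1)}.
\]
Here we used the first term of the maximum for $y\le3$ and the second for $y\ge4$. The claim follows.

\medskip
Different cells are independent. So a.a.s.\ there are at most $n^{1-\epsilon/2}$ bad cells, and each block belongs to at most $2/\epsilon$ of them. Also, a.a.s.\ every set of at most three vertices has at least $p^3n/2$ common neighbors. We assume these properties.

We now reserve some edges greedily. A cell is {\it free} if it is good and contains no reserved edge. In one {\it step} we are given a set $Y$ of at most three vertices. We choose a common neighbor $w$ of $Y$ such that all pairs between $w$ and $Y$ lie in free cells, and such that the block of $w$ has supplied the chosen vertex in fewer than $\sqrt n$ earlier steps. Then we reserve the edges from $w$ to $Y$. We perform the following steps.
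\begin{itemize}
\item For each $A\in\A$, take two steps with $Y=A$. This reserves two pieces with leaf set $A$.
\item For each edge $uv$ of $G$ in a bad cell, take a step with $Y=\{v\}$, obtaining $u'$, and then a step with $Y=\{u,u'\}$, obtaining $v'$. Since the cell of $uv$ is not free, $u'\ne u$ and $v'\ne v$. So $uvu'v'$ is a $4$-cycle.
\end{itemize}
Every step is possible. There are $O(n\log n)$ steps, so $O(\sqrt n\log n)$ blocks ever reach their quota. A block meets $Y$ in $O(\log^2n)$ steps, apart from the $O(\sqrt n)$ steps in which it contains $u'$. Hence at all times it belongs to $O(\sqrt n)$ cells that are not free. In all, $O(\sqrt n\log^2n)$ vertices are excluded in a step, which is less than $p^3n/2$.

Each good cell now has at most three reserved edges. If the number of its other edges is odd, remove a claw from them. The rest form a connected graph with an even number of edges, which splits into pieces by Theorem \ref{t:kot}. We have partitioned $E(G)$ into pieces and $o(n)$ cycles of length four. For each $A\in\A$, the pieces with leaf set $A$ together form one biclique. It is nontrivial because of the two reserved pieces. Therefore $\tau'(G)\le|\A|+o(n)\le(1/4+\epsilon)\,n\log n/\lambda$.
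\end{proof}

\section{Problems and remarks}\label{s:prob}
Our proof gives only a slow rate of convergence in Theorem \ref{t:main}. A comparison of first moments suggests that the true rate is polynomial in the average degree.

\medskip\noindent
{\bf Problem 1:} Suppose $np\to\infty$ and $p\le n^{-2/3}$. Is it true that $\Pr(\tau(G)<n-\alpha(G))=(np)^{-1+o(1)}$?

\medskip
By Lemma \ref{l:str}, the inequality \eqref{star} can be strict only if $G$ contains a $4$-cycle. For $p=c/n$, equality therefore holds with probability bounded away from both $0$ and $1$.

\medskip\noindent
{\bf Problem 2:} For fixed $c>0$ and $G\in G(n,c/n)$, does $n-\alpha(G)-\tau(G)$ converge in distribution?

\medskip
Lemma \ref{l:str} remains valid for covers, in which the bicliques may overlap, and Section \ref{s:far} does not refer to bicliques at all. Edge-disjointness enters the proof of Theorem \ref{t:main} only through the product of weights in \eqref{first} and \eqref{switch}.

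\medskip\noindent
{\bf Problem 3:} If $p=o(1)$ and $np\to\infty$, is it a.a.s.\ true that every cover of $E(G)$ by bicliques of $G$ has at least $n-\alpha(G)$ members?

\medskip
Finally, Theorem \ref{t:strong} treats only constant $p$. It would be interesting to know for which $p=o(1)$ the strong bipartition number has order $p^{-1}n\log n$.

\end{document}
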